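# The point-like limit for the one-dimensional nonlinear Dirac equation: renormalization and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-dimensional Dirac equation with a concentrated nonlinearity from local equations whose nonlinearity is squeezed into a layer of vanishing width. The limit carries a renormalized nonlinearity, and its validity is governed by the spectral stability of the stationary states of the layer. For interactions of Thirring type the limit holds for data of any size. For the Soler model in a homogeneous layer the cubic power is the threshold: the limit holds for large data at and above it, while uniform convergence fails for generic large data below it.

## 1. Introduction

This paper deals with the one-dimensional Dirac equation with a nonlinear self-interaction confined to a thin layer. We address two questions: which point model appears when the width of the layer tends to zero, and when the solutions actually converge to it.

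The Dirac equation with a nonlinearity concentrated at a point was introduced by Cacciapuoti, Carlone, Noja and Posilicano [2], who proved its global well-posedness. They defined the model by a nonlinear jump condition and left aside its construction as a limit. Boussaïd, Cacciapuoti, Carlone, Comech, Noja and Posilicano studied its solitary waves, and recorded the derivation from extended nonlinearities as an open problem [1, Section 1].

For the Schrödinger equation on the line the analogous limit is known, and the nonlinearity passes to the limit unchanged [3, 7]. A three-dimensional result with a non-local regularization is given in [4]. For the Dirac equation, the results known to us concern linear potentials. In that case the coupling constants are renormalized, as shown in one dimension in [12, 8, 9, 15] and for shell interactions in [10, 5].

We write the free Dirac operator as
$$D_m:=-i\sigma_3\partial_x+m\sigma_2,\qquad m\in\mathbb R,$$
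where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. This form is unitarily equivalent to those in [1, 2]. The first component of a spinor travels to the right and the second to the left. For $\epsilon>0$ we consider
$$i\partial_t\psi^\epsilon=D_m\psi^\epsilon+\frac1\epsilon\,h\Big(\frac x\epsilon\Big)N(\psi^\epsilon),\qquad \psi^\epsilon(0)=\psi_0^\epsilon. \tag{1.1}$$
Here $h\in L^\infty(\mathbb R;\mathbb R)$ is supported in $[0,1]$ and has integral $1$, and $N:\mathbb C^2\to\mathbb C^2$ is of class $C^1$ as a map of $\mathbb R^4$. The main example is the Soler nonlinearity [13],
$$N(z)=-f(S(z))\,\sigma_2z,\qquad S(z):=z^*\sigma_2z=2\operatorname{Im}(\bar z_1z_2). \tag{1.2}$$

The spinor changes by an amount of order one across the layer, so the limit involves the flow of a nonlinear ordinary differential equation. We compare $\psi^\epsilon$ with the limit solution after inserting this flow into it. For linear potentials, where the flow is a matrix exponential, this device is used in [8] and [5, Section 8].

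The nonlinear problem has a further difficulty. On the time scale $\epsilon$ the layer is a nonlinear resonator driven by almost constant incoming waves, and it need not remain near a stationary state. Instabilities of this kind are familiar in nonlinear optics [16]. We show that stability of the layer implies convergence and that instability rules it out. We then decide the stability question for the Soler layer by means of an exact energy identity.

### Organization of the paper

Section 2 contains the main results and Section 3 the preliminary material. The stable and unstable cases are treated in Sections 4 and 5. In Section 6 we analyse the Soler layer, and in Section 7 the critical cubic power. Section 8 lists what is left open. The unstable eigenvalues of the subcubic model are constructed in Appendix A.

## 2. Main results

Throughout, $\|\cdot\|$ is the supremum norm. Solutions of (1.1) are bounded continuous functions which satisfy the equation integrated along the characteristics. For bounded continuous data they exist locally in time, are unique, and can be continued as long as they stay bounded.

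### 2.1. The limit problem

Put $F(y,z):=-ih(y)N(z)$. A *profile* is a Lipschitz solution $\Phi:[0,1]\to\mathbb C^2$ of
$$\sigma_3\Phi'=F(y,\Phi).$$
For a spinor $\varphi$ on $[0,1]$ we denote its incoming and outgoing values by
$$\operatorname{in}\varphi:=(\varphi_1(0),\varphi_2(1)),\qquad \operatorname{out}\varphi:=(\varphi_1(1),\varphi_2(0)).$$

A bounded spinor $\phi$ on $\mathbb R$ is *admissible* if it is continuous on each half-line up to the origin and
$$\phi(0^-)=\Phi(0),\qquad \phi(0^+)=\Phi(1)\qquad\text{for some profile }\Phi. \tag{2.1}$$
In this case we define the continuous function
$$E_\epsilon\phi(x):=\begin{cases}\phi(x),&x<0,\\ \Phi(x/\epsilon),&0\le x\le\epsilon,\\ \phi(x-\epsilon),&x>\epsilon.\end{cases}$$

A *solution of the limit problem* on $[0,T]$ is a bounded function $\psi$, continuous on each side of $x=0$ up to the boundary, such that $i\partial_t\psi=D_m\psi$ for $x\ne0$ and $\psi(t)$ is admissible for every $t$. We denote its profiles by $\Phi_t$. The map $t\mapsto\Phi_t\in C([0,1];\mathbb C^2)$ is continuous, and we let $\omega$ be its modulus of continuity.

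Continuous data $\psi_0^\epsilon$ are *well prepared* if $\|\psi^\epsilon_0-E_\epsilon\psi(0)\|\to0$. For instance, if $N(0)=0$ and $\psi(0)\in H^1(\mathbb R;\mathbb C^2)$ vanishes at the origin, the fixed datum $\psi^\epsilon_0=\psi(0)$ is well prepared.

### 2.2. The stability criterion

The linearization at a profile $\Phi$ is the real-linear operator
$$L_\Phi\varphi:=-\sigma_3\varphi'+D_zF(y,\Phi)\varphi,\qquad \operatorname{dom}L_\Phi:=\{\varphi\in H^1((0,1);\mathbb C^2)\mid\operatorname{in}\varphi=0\}.$$
We identify $\mathbb C^2$ with $\mathbb R^4$, and spectral notions refer to the complexification. We call $\Phi$ *stable* if all eigenvalues of $L_\Phi$ have negative real part, and *unstable* if one of them has positive real part.

**Theorem 2.1.** *Let $\psi$ solve the limit problem on $[0,T]$.*

*(i) Assume that $\Phi_t$ is stable for all $t\in[0,T]$, and let $\psi_0^\epsilon$ be well prepared. Then, for small $\epsilon$, the solution of (1.1) exists on $[0,T]$ and*
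$$\sup_{0\le t\le T}\|\psi^\epsilon(t)-E_\epsilon\psi(t)\|\le C\big(\|\psi_0^\epsilon-E_\epsilon\psi(0)\|+\omega(\epsilon)+\epsilon\big). \tag{2.2}$$

*(ii) Assume that $\Phi_{t_1}$ is unstable for some $t_1\in(0,T)$. Then there are well-prepared data for which the following statement is false:*
$$\psi^\epsilon\text{ exists on }[0,T]\text{ for small }\epsilon,\text{ and }\psi^\epsilon\to\psi\text{ uniformly on }[0,T]\times(-\infty,0). \tag{2.3}$$

The proof is given in Sections 4 and 5.

**Remark 2.2.** Suppose in (i) that $\psi_0^\epsilon\to\psi(0)$ in $L^2$ as well. Then $\psi^\epsilon\to\psi$ in $C([0,T];L^2)$. Indeed, the squared $L^2$ norm of the error outside the layer grows at most by the time integral of the squared outgoing error, which is controlled by (2.2).

**Corollary 2.3.** *Let $h$ be arbitrary.*

*(i) If $N(0)=0$ and $DN(0)=0$, then Theorem 2.1 (i) applies to every limit solution whose profiles are sufficiently small.*

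*(ii) Let $N(z)=(\alpha_1z_1,\alpha_2z_2)$, where $\alpha_j=\alpha_j(|z_1|^2,|z_2|^2)$ are real $C^1$ functions. Then (2.1) reads*
$$\phi(0^+)=\operatorname{diag}(e^{-i\alpha_1},e^{i\alpha_2})\,\phi(0^-).$$
*Every admissible datum has a unique global limit solution, and (2.2) holds for all $T$ and all well-prepared data.*

Part (ii) covers the Thirring model [14] and the self- and cross-phase modulation terms of the coupled-mode equations.

### 2.3. The Soler model

Let $h=\mathbf 1_{[0,1]}$ and let $N$ be given by (1.2), with
$$f\in C^1(\mathbb R;\mathbb R),\qquad f(0)=0,\qquad Sf(S)f'(S)\ge0. \tag{2.4}$$
We show in Section 6 that (2.1) becomes
$$\phi(0^+)=e^{\theta\sigma_1}\phi(0^-),\qquad\theta=f\big(S(\phi(0^-))\big), \tag{2.5}$$
and that every admissible datum has a unique global limit solution. We write $\theta(t)$ for the value of $\theta$ along this solution.

In terms of the mean value $q=\frac12(\phi(0^+)+\phi(0^-))$, condition (2.5) is the jump condition of [1, 2],
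$$\phi(0^+)-\phi(0^-)=\hat f(S(q))\,\sigma_1q,$$
with the renormalized nonlinearity $\hat f$ defined by
$$\hat f\Big(S\cosh^2\frac{f(S)}2\Big)=2\tanh\frac{f(S)}2. \tag{2.6}$$
Thus the limit solves, formally, $i\partial_t\psi=D_m\psi-\delta(x)\hat f(S(\psi))\sigma_2\psi$. Both the value and the argument of $f$ are renormalized. Since $|\hat f|<2$, a pure power gives a saturating point nonlinearity.

**Theorem 2.4.** *Let $g\in\mathbb R\setminus\{0\}$, let $T>0$, and let $\psi$ be the limit solution with an arbitrary admissible datum $\psi_0$.*

*(i) Let $f(S)=g|S|^\kappa$ or $f(S)=g|S|^{\kappa-1}S$, with $\kappa>1$. Then (2.2) holds for all well-prepared data.*

*(ii) Let $f(S)=gS$. Then (2.2) holds for all well-prepared data, provided that $4\theta(t)^2/\pi^2\notin\{3,5,7,\dots\}$ for $t\in[0,T]$.*

*(iii) Let $f(S)=gS$ and $\psi^\epsilon_0=\psi_0\in C_c^\infty(\mathbb R\setminus\{0\};\mathbb C^2)$. Then, with no condition on $\theta$, the solution $\psi^\epsilon$ exists on $[0,T]$ for small $\epsilon$, and*
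$$\sup_{0\le t\le T}\|\psi^\epsilon(t)-E_\epsilon\psi(t)\|\le C\epsilon.$$

None of these statements requires the data to be small. The next theorem shows that the cubic power $\kappa=1$ is sharp. A power $\kappa<1$ is not Lipschitz at $S=0$, so we smooth it there. Let $\mathcal X$ be the Fréchet space of Schwartz spinors which vanish on $[-1,1]$.

**Theorem 2.5.** *Let $f\in C^\infty(\mathbb R)$ satisfy (2.4) and $f(S)=gS^\kappa$ for $S\ge1$, where $g\ne0$ and $0<\kappa<1$. There is $S_*>0$ such that, for every $T>1$, the set*
$$\mathcal U:=\Big\{\psi_0\in\mathcal X\ \Big|\ \max_{0\le t\le T}S(\psi(t,0^-))>S_*\Big\}$$
*is open and non-empty, and the data $\psi_0\in\mathcal U$ for which (2.3) holds with $\psi_0^\epsilon=\psi_0$ form a meagre set.*

Theorems 2.4 and 2.5 are proved in Sections 6 and 7.

## 3. Preliminaries

### 3.1. Reduction to the layer

Consider the free equation $i\partial_t\phi=D_m\phi$ separately on the two half-lines, with initial datum $\phi_0$. The waves arriving at the origin and leaving it are
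$$\xi(t):=(\phi_1(t,0^-),\phi_2(t,0^+)),\qquad\zeta(t):=(\phi_1(t,0^+),\phi_2(t,0^-)).$$
For every continuous $\zeta$ compatible with $\phi_0$ at $t=0$, integration along characteristics gives a unique solution, and
$$\sup_{t\le T}\|\phi(t)\|\le C\big(\|\phi_0\|+\sup_{t\le T}|\zeta(t)|\big). \tag{3.1}$$
If $\phi_0=0$, the Laplace transform in time gives
$$\hat\xi(\lambda)=-i\sigma_2\,\frac{m}{\lambda+\sqrt{\lambda^2+m^2}}\,\hat\zeta(\lambda).$$
Hence, by linearity,
$$\xi=\xi^0[\phi_0]+K*\zeta,\qquad K(t):=-i\sigma_2\frac{J_1(mt)}t,$$
where $J_1$ is the Bessel function and the convolution is over $[0,t]$. The kernel $K$ is smooth and bounded.

The continuous function $\xi^0[\phi_0]$ depends linearly on $\phi_0$, and boundedly in the supremum norm. If $\phi_0$ is smooth and vanishes near the origin, we can compute it with $\zeta=0$. It is then smooth, vanishes near $t=0$, and its $C^j$ norms on $[0,T]$ are controlled by those of $\phi_0$.

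Set $s=t/\epsilon$, $y=x/\epsilon$ and $\Psi(s,y)=\psi^\epsilon(\epsilon s,\epsilon y)$ for $y\in[0,1]$. Then (1.1) is equivalent to the *layer problem*
$$\partial_s\Psi+\sigma_3\partial_y\Psi=F(y,\Psi)-i\epsilon m\sigma_2\Psi,\qquad\operatorname{in}\Psi=\xi^0_\epsilon+K*\operatorname{out}\Psi. \tag{3.2}$$
In the second equation the traces are regarded as functions of $t$. The source $\xi_\epsilon^0$ is computed from $\psi_0^\epsilon$ on the left half-line and from $\psi_0^\epsilon(\cdot+\epsilon)$ on the right one. In the same way, the limit problem is equivalent to
$$\operatorname{in}\Phi_t=\xi^0(t)+(K*\operatorname{out}\Phi)(t),\qquad\xi^0:=\xi^0[\psi(0)]. \tag{3.3}$$
By (3.1), it suffices to estimate $\Psi(t/\epsilon)-\Phi_t$ in order to prove convergence.

**Lemma 3.1.** *Suppose that every $\xi\in\mathbb C^2$ is the incoming value of exactly one profile $\Phi[\xi]$, that $\xi\mapsto\Phi[\xi]$ is $C^1$, and that $\Sigma(\xi):=\operatorname{out}\Phi[\xi]$ satisfies $|\Sigma(\xi)|=|\xi|$. Then every admissible datum has a unique global limit solution, which depends continuously on the datum.*

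*Proof.* Equation (3.3) becomes the Volterra equation $\xi=\xi^0+K*\Sigma(\xi)$. Its nonlinearity is locally Lipschitz and has linear growth, so the contraction principle and Gronwall's inequality apply. ∎

### 3.2. The linearized layer

Let $B=B(s,y)$ be a bounded real $4\times4$ matrix function. The problem
$$\partial_s\rho+\sigma_3\partial_y\rho=B\rho+G,\qquad\operatorname{in}\rho=b, \tag{3.4}$$
is well posed in $L^2(0,1)$ and in $L^\infty(0,1)$. Integration along characteristics gives
$$\sup_{0\le s\le\tau}\|\rho(s)\|\le C_\tau\Big(\|\rho(0)\|+\sup_{s\le\tau}|b(s)|+\sup_{s\le\tau}\|G(s)\|\Big). \tag{3.5}$$
For $b=0$ and $G=0$, the propagator over a bounded time interval is a locally Lipschitz function of $B\in L^\infty$, in the operator norm of either space.

The following smoothing property is of a well-known type, cf. [11]. We include the proof because $B$ is only bounded.

**Lemma 3.2.** *Let $b=0$ and $G=0$. The map $\rho(0)\mapsto\rho(2)$ is compact in $L^2$ and bounded from $L^2$ to $L^\infty$. Its norm is controlled by $\|B\|$.*

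*Proof.* Write $\rho=(u,v)$. For $s\ge1$ every backward characteristic reaches the inflow boundary. Absorbing the diagonal blocks of $B$ into integrating factors, we obtain
$$u(s,y)=\int_0^yk_1\,v(s-y+y',y')\,dy',\qquad v(s,y)=\int_y^1k_2\,u(s+y-y'',y'')\,dy'',$$
with bounded matrix kernels $k_1,k_2$. Insert the second formula into the first at $s=2$, and replace the variable $y'$ by $s'=2-y+2y'-y''\in[0,2]$. This expresses $u(2,\cdot)$ as the image of $u\in L^2((0,2)\times(0,1))$ under an integral operator with bounded kernel. Such an operator is Hilbert–Schmidt and maps into $L^\infty$. The same argument applies to $v$. ∎

Thus $L=L_\Phi$ generates an eventually compact semigroup in $L^2$, and [6, Corollary V.3.2] applies. The spectrum of $L$ consists of eigenvalues of finite algebraic multiplicity, with finitely many in each right half-plane. Suppose that no eigenvalue has real part $a$, and let $\Pi$ be the Riesz projection onto the eigenvalues with $\operatorname{Re}\lambda>a$. Then
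$$\|e^{sL}(1-\Pi)\|_{L^p\to L^p}\le Ce^{a's}\qquad\text{for some }a'<a \tag{3.6}$$
for $p=2$. By Lemma 3.2 the same holds for $p=\infty$.

### 3.3. Evolution in the space variable

The equations remain hyperbolic when the roles of $t$ and $x$ are exchanged. We use this in two ways.

**Lemma 3.3.** *Let $0<t_1<T$, and let $\beta\in C_c^\infty(\mathbb R;\mathbb C^2)$ vanish for $t\le t_1$. There is a smooth $\chi$, supported in $t_1\le|x|\le T+1$, such that $\xi^0[\chi]=\beta$ on $[0,T]$ and $\|\chi\|_{C^j}\le C_j\|\beta\|_{C^j}$ for all $j$.*

*Proof.* Solve the free equation as an evolution in $x$, starting at $x=0$ from the data $(0,\beta_2)$ for $x>0$ and $(\beta_1,0)$ for $x<0$. The value of the solution at $t=0$ vanishes for $|x|\le t_1$. Multiply it by a cut-off equal to $1$ on $[-T,T]$. By finite speed of propagation, this does not change the incoming waves on $[0,T]$. ∎

**Lemma 3.4.** *If (2.3) holds, then $\sup_{\epsilon\le t\le T-\epsilon}\|\Psi(t/\epsilon)-\Phi_t\|\to0$.*

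*Proof.* Let $s_0=t/\epsilon$. On the segment $y=0$, $|s-s_0|\le1$, we have $\Psi=\Phi_t(0)+o(1)$, uniformly in $t$. Both $\Psi$ and the time-independent function $\Phi_t$ solve the differential equation in (3.2), the latter up to an error $O(\epsilon)$. Integrate along characteristics starting from this segment, and apply Gronwall's inequality in $y$. This gives $\Psi=\Phi_t+o(1)$ on the triangle $|s-s_0|\le1-y$, which contains $\{s_0\}\times[0,1]$. ∎

## 4. The stable case

We use the classical method of freezing slowly varying coefficients.

*Proof of Theorem 2.1 (i).* Write $L_t:=L_{\Phi_t}$. For each $t_0$, estimate (3.6) gives $\tau_0$ such that $\|e^{\tau_0L_{t_0}}\|_{L^\infty\to L^\infty}\le\frac14$. By continuity, $\|e^{\tau_0L_t}\|_{L^\infty\to L^\infty}\le\frac12$ for $t$ near $t_0$. Hence the semigroups decay exponentially, uniformly in $t\in[0,T]$. We fix $\tau$ such that
$$\|e^{\tau L_t}\|_{L^\infty\to L^\infty}\le\tfrac14\qquad\text{for all }t\in[0,T].$$

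Let $\delta_\epsilon$ be the bracket on the right-hand side of (2.2), and set
$$R(t):=\sup_{t'\le t}\|\Psi(t'/\epsilon)-\Phi_{t'}\|,\qquad I(t):=\sup_{t'\le t}\big|\operatorname{in}(\Psi(t'/\epsilon)-\Phi_{t'})\big|.$$
Subtracting (3.3) from the boundary condition in (3.2), we get
$$I(t)\le C\delta_\epsilon+C\int_0^tR(t')\,dt'. \tag{4.1}$$

We work on the maximal subinterval of $[0,T]$ on which $\Psi$ exists and $R\le\eta$, where $\eta>0$ is chosen below. Put $t_n=\epsilon n\tau$ and $e_n=\|\Psi(n\tau)-\Phi_{t_n}\|$. For $n\tau\le s\le(n+1)\tau$, the function $\rho=\Psi-\Phi_{t_n}$ solves (3.4) with $B=D_zF(y,\Phi_{t_n})$ and
$$\|G(s)\|\le\nu\|\rho(s)\|+C\epsilon,\qquad|b(s)|\le I(\epsilon s)+C\delta_\epsilon.$$
Here we used $\omega(\tau\epsilon)\le(\tau+1)\omega(\epsilon)$. Since $N\in C^1$, the constant $\nu$ is as small as we wish when $\eta$ and $\epsilon$ are small.

For small $\nu$, estimate (3.5) yields
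$$\|\rho(s)\|\le C\big(e_n+I(\epsilon s)+\delta_\epsilon\big). \tag{4.2}$$
Apply (3.5) once more, now to $\rho(s)-e^{(s-n\tau)L_{t_n}}\rho(n\tau)$. We obtain
$$e_{n+1}\le\big(\tfrac14+C\nu\big)e_n+C\big(I(t_{n+1})+\delta_\epsilon\big).$$
Choose $\eta$ so that $C\nu\le\frac14$ for small $\epsilon$. Since $I$ is non-decreasing, iteration gives $e_n\le C(I(t_n)+\delta_\epsilon)$. By (4.2), $R(t)\le C(I(t)+\delta_\epsilon)$.

Now (4.1) and Gronwall's inequality give $R\le C\delta_\epsilon$. For small $\epsilon$ this is less than $\eta/2$, so the maximal interval is $[0,T]$. The estimate outside the layer follows from (3.1). ∎

*Proof of Corollary 2.3.* (i) At $\Phi=0$ the linearized equation is pure transport, so $e^{L_0}=0$. Hence $\|e^{L_\Phi}\|_{L^2\to L^2}<1$ for small profiles, and they are stable.

(ii) The moduli $|\Phi_1|$ and $|\Phi_2|$ are constant along a profile. This gives the stated transmission condition and $\Sigma(\xi)=(e^{-i\alpha_1}\xi_1,e^{-i\alpha_2}\xi_2)$, so Lemma 3.1 applies.

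For a solution $\rho$ of the linearized equation, a direct computation gives
$$(\partial_s+\partial_y)\operatorname{Re}(\bar\Phi_1\rho_1)=0,\qquad(\partial_s-\partial_y)\operatorname{Re}(\bar\Phi_2\rho_2)=0.$$
With zero inflow both quantities vanish for $s\ge1$, and so do the variations of $\alpha_1$ and $\alpha_2$. From then on $\rho_1$ and $\rho_2$ solve decoupled transport equations. Therefore $e^{2L_\Phi}=0$, and every profile is stable. ∎

## 5. The unstable case

**Proposition 5.1.** *Let $\Phi$ be an unstable profile and let $t_1>0$. There are $\eta>0$ and functions $\beta_\epsilon\in C_c^\infty((t_1,t_1+\epsilon);\mathbb C^2)$, tending to zero with all their derivatives, such that the following holds for small $\epsilon$. Two solutions of (3.2) with the same initial value, and with sources $\xi^0_\epsilon$ and $\xi^0_\epsilon+\beta_\epsilon$, cannot both satisfy*
$$\|\Psi(t/\epsilon)-\Phi\|\le\eta\qquad\text{for all }t\in[t_1,t_1+\epsilon^{1/4}]. \tag{5.1}$$

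*Proof.* Let $L=L_\Phi$ and $B=D_zF(y,\Phi)$, and let $\lambda$ be an eigenvalue with $\operatorname{Re}\lambda>0$. Choose $a\in(0,\operatorname{Re}\lambda)$ and $\Pi$ as in (3.6). Fix $\tau\ge1$ so large that, with $\Lambda=e^{a\tau}$,
$$\|e^{\tau L}\varphi\|\ge2\Lambda\|\varphi\|\ \text{ on }\operatorname{ran}\Pi,\qquad\|e^{\tau L}\varphi\|\le\tfrac12\Lambda\|\varphi\|\ \text{ on }\ker\Pi.$$

We first show that an incoming pulse can excite the unstable modes. Let $\varphi\ne0$ be an eigenfunction of the transposed operator:
$$\sigma_3\varphi'+B^\top\varphi=\lambda\varphi,\qquad\operatorname{out}\varphi=0.$$
Then $\operatorname{in}\varphi\ne0$, since otherwise $\varphi(0)=0$ and $\varphi$ would vanish. Let $\rho^0$ solve (3.4) with $G=0$, $\rho^0(0)=0$ and inflow $\beta\in C_c^\infty((0,1);\mathbb R^4)$. Integration by parts gives
$$\int_0^1\varphi\cdot\rho^0(\tau)\,dy=\int_0^1e^{\lambda(\tau-s)}\operatorname{in}\varphi\cdot\beta(s)\,ds.$$
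We choose $\beta$ so that this is non-zero. Then $\Pi\rho^0(\tau)\ne0$. Put
$$A_\epsilon:=e^{-1/\sqrt\epsilon},\qquad\beta_\epsilon(t):=A_\epsilon\,\beta\big((t-t_1)/\epsilon\big).$$

Suppose that both solutions satisfy (5.1), and let $\rho$ be their difference. Shift $s$ so that $s=0$ corresponds to $t=t_1$. By uniqueness, $\rho=0$ for $s\le0$. For $0\le s\le\epsilon^{-3/4}$, the function $\rho$ solves (3.4) with
$$\|G(s)\|\le\nu\|\rho(s)\|,\qquad|b(s)-A_\epsilon\beta(s)|\le\nu\sup_{s'\le s}\|\rho(s')\|.$$
The second bound holds because the convolution in (3.2) extends over a time at most $\epsilon^{1/4}$. Again $\nu$ is arbitrarily small when $\eta$ and $\epsilon$ are small.

Set
$$x_n=\|\Pi\rho(n\tau)\|,\qquad x_n'=\|(1-\Pi)\rho(n\tau)\|,\qquad R_n=\sup_{s\le n\tau}\|\rho(s)\|.$$
For small $\nu$, estimate (3.5) gives $R_1\le CA_\epsilon$ and $\rho(\tau)=A_\epsilon(\rho^0(\tau)+O(\nu))$. For $n\ge1$ it gives
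$$R_{n+1}\le\max\{R_n,\,C_*(x_n+x_n')\},\qquad\|\rho((n+1)\tau)-e^{\tau L}\rho(n\tau)\|\le C\nu R_{n+1}.$$
Hence $x_1\ge cA_\epsilon$. Moreover, there are constants $C_0\ge1$ and $C_1\ge C_*(1+C_0)$, independent of $\nu$, such that
$$x_n'\le C_0x_n,\qquad R_n\le C_1x_n \tag{5.2}$$
for $n=1$. If (5.2) holds for some $n$, then $R_{n+1}\le C_1x_n$. For small $\nu$ it follows that
$$x_{n+1}\ge(2\Lambda-C\nu C_1)x_n\ge\tfrac32\Lambda x_n,\qquad x'_{n+1}\le(\tfrac12\Lambda C_0+C\nu C_1)x_n\le C_0x_{n+1}.$$
Thus (5.2) propagates, and $x_n\ge cA_\epsilon(3/2)^{n-1}$ as long as $n\tau\le\epsilon^{-3/4}$. For the largest such $n$ this lower bound tends to infinity as $\epsilon\to0$. This contradicts $\|\rho\|\le2\eta$. ∎

*Proof of Theorem 2.1 (ii).* Apply Proposition 5.1 to $\Phi_{t_1}$. Let $\chi_\epsilon$ be the function given by Lemma 3.3 for $\beta_\epsilon$, with its right half translated by $\epsilon$. Both families $E_\epsilon\psi(0)$ and $E_\epsilon\psi(0)+\chi_\epsilon$ are well prepared, and their sources differ by $\beta_\epsilon$. If both satisfied (2.3), then by Lemma 3.4 both would satisfy (5.1) for small $\epsilon$. This is impossible. ∎

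## 6. The Soler layer

### 6.1. Profiles

For $h=\mathbf 1_{[0,1]}$ and $N$ as in (1.2), we have $F(z)=f(S(z))\,(z_2,-z_1)$. The profile equation is therefore $\Phi'=f(S(\Phi))\sigma_1\Phi$. It conserves $S(\Phi)$ and $|\Phi_1|^2-|\Phi_2|^2$. Hence
$$\Phi(y)=e^{y\theta\sigma_1}\Phi(0),\qquad\theta=f(S),\qquad S=S(\Phi(0)),$$
which gives (2.5). The mean value is $q=\cosh(\theta/2)\,e^{\theta\sigma_1/2}\Phi(0)$. Thus $S(q)=S\cosh^2(\theta/2)$ and $\Phi(1)-\Phi(0)=2\tanh(\theta/2)\sigma_1q$, which gives (2.6).

The condition $\operatorname{in}\Phi=\xi$ is equivalent to
$$\Phi(0)=\Big(\xi_1,\ \frac{\xi_2}{\cosh\theta}-\xi_1\tanh\theta\Big),\qquad S\cosh f(S)=S(\xi). \tag{6.1}$$
By (2.4), the derivative of $S\mapsto S\cosh f(S)$ is at least $1$. So (6.1) has exactly one solution $\Phi[\xi]$, which depends on $\xi$ with the regularity of $f$. Conservation of $|\Phi_1|^2-|\Phi_2|^2$ gives $|\Sigma(\xi)|=|\xi|$, and Lemma 3.1 applies.

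### 6.2. The spectrum

**Proposition 6.1.** *Let $\Phi$ be a profile. If $S=0$, then $\Phi$ is stable. If $S\neq0$ and $\theta\ne0$, put $\kappa:=Sf'(S)/f(S)$.*

*(i) If $\kappa>1$, then $\Phi$ is stable.*

*(ii) If $\kappa=1$, then all eigenvalues of $L_\Phi$ satisfy $\operatorname{Re}\lambda\le0$. Those on the imaginary axis are non-zero and algebraically simple, and they can occur only if $4\theta^2/\pi^2\in\{3,5,7,\dots\}$.*

*(iii) For every $\kappa\in(0,1)$ there is $\theta_\kappa$ such that $\Phi$ is unstable whenever $|\theta|>\theta_\kappa$.*

*Proof.* Write $\Phi=(U,V)$. The linearized equations for $\rho=(u,v)$ are
$$u_s+u_y=\theta v+f'(S)\,\dot S\,V,\qquad v_s-v_y=-\theta u-f'(S)\,\dot S\,U,$$
where $\dot S:=2\operatorname{Im}(\bar uV+\bar Uv)$.

If $S=0$, then $\theta=0$ and $\Phi$ is constant. The quantities $\operatorname{Im}(\bar uV)$ and $\operatorname{Im}(\bar Uv)$ are transported, so $\dot S=0$ for $s\ge1$. Hence $e^{2L_\Phi}=0$.

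*Step 1: reduction to constant coefficients.* If $S\ne0$, then $U(y),V(y)$ form a real basis of $\mathbb C$ for each $y$. Write $u=aU+bV$ and $v=cU+dV$ with real $a,b,c,d$. Then $\dot S=S(a+d)$. Using $U'=\theta V$ and $V'=\theta U$, we find
$$\begin{aligned}a_s+a_y&=\theta(c-b),& b_s+b_y&=\theta(d-a)+\kappa\theta(a+d),\\ d_s-d_y&=\theta(c-b),& c_s-c_y&=\theta(d-a)-\kappa\theta(a+d).\end{aligned}$$
The boundary conditions are $a=b=0$ at $y=0$ and $c=d=0$ at $y=1$. In the variables $p=a+d$, $n=a-d$, $w=c-b$, $r=c+b$, the system becomes
$$p_s+n_y=2\theta w,\quad n_s+p_y=0,\quad w_s-r_y=-2\kappa\theta p,\quad r_s-w_y=-2\theta n. \tag{6.2}$$
At the endpoints,
$$n=\mp p,\qquad r=\pm w, \tag{6.3}$$
with the upper sign at $y=0$ and the lower sign at $y=1$. Eliminating $n$ and $r$, we get
$$p_{ss}-p_{yy}=2\theta w_s,\qquad w_{ss}-w_{yy}+4\theta^2w=-2(\kappa-1)\theta p_s, \tag{6.4}$$
with the boundary conditions
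$$p_y=\pm p_s,\qquad w_y=\pm(w_s-2\theta p). \tag{6.5}$$

*Step 2: the energy identity.* Smooth solutions of (6.2) satisfy the two conservation laws
$$\tfrac12\partial_s\big(w_s^2+w_y^2+4\theta^2w^2+(\kappa-1)(p_s^2+p_y^2)\big)=\partial_y\big(w_sw_y+(\kappa-1)p_sp_y\big),$$
$$\partial_s\big(pw_s-nw_y+\theta(\kappa p^2+n^2-w^2)\big)=\partial_y\big(pw_y-nw_s-2\theta pn\big).$$
The first follows by multiplying the equations (6.4) by $(\kappa-1)p_s$ and $w_s$. The second is the sum of
$$\partial_s(pw_s-nw_y)=\partial_y(pw_y-nw_s)+2\theta ww_s-4\theta^2pw-2(\kappa-1)\theta pp_s$$
and $\theta$ times the identity $\partial_s(p^2+n^2)=4\theta pw-2\partial_y(pn)$.

Integrate both laws over $[0,1]$ and use (6.3) and (6.5). Each endpoint contributes $-w_s^2+2\theta pw_s-(\kappa-1)p_s^2$ to the first and $-2pw_s$ to the second. Adding $\theta$ times the second law to the first, we obtain
$$\frac{d\mathcal E}{ds}=-\sum_{y\in\{0,1\}}\big(w_s^2+(\kappa-1)p_s^2\big), \tag{6.6}$$
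where
$$\mathcal E:=\int_0^1\Big[\frac{(w_s+\theta p)^2+(w_y-\theta n)^2}2+\theta^2\Big(w^2+\big(\kappa-\tfrac12\big)p^2+\tfrac12n^2\Big)+\frac{\kappa-1}2(p_s^2+p_y^2)\Big]dy.$$
We regard $\mathcal E$ as a quadratic form of the state by expressing $p_s$ and $w_s$ through (6.2). For $\kappa\ge1$ it is positive definite on smooth states satisfying (6.3). Indeed, $\mathcal E=0$ forces $p=n=w=0$ and $r_y=0$, and then $r=0$ by (6.3). For complex solutions, (6.6) holds with squared moduli.

*Step 3: proof of (i) and (ii).* Generalized eigenfunctions are smooth, because (6.2) has constant coefficients. For an eigenfunction with eigenvalue $\lambda$, identity (6.6) gives
$$2\operatorname{Re}\lambda\ \mathcal E=-|\lambda|^2\sum_{y\in\{0,1\}}\big(|w|^2+(\kappa-1)|p|^2\big). \tag{6.7}$$
Hence $\operatorname{Re}\lambda\le0$. By (6.3) and uniqueness for ordinary differential equations, an eigenfunction is determined by $p(0)$ and $w(0)$.

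Suppose that $\lambda=0$. Then $p$ is constant, and (6.2) with the conditions on $n$ gives
$$n=p\,\frac{\sinh\theta(2y-1)}{\sinh\theta},\qquad w=p\,\frac{\cosh\theta(2y-1)}{\sinh\theta}.$$
Furthermore, $2\kappa\theta p=r(1)-r(0)=-2p\coth\theta$. Since $\theta$ and $\coth\theta$ have the same sign, $p=0$ and the solution is trivial. Thus $0$ is not an eigenvalue.

Now let $\lambda\ne0$ be imaginary. If $\kappa>1$, then (6.7) gives $p(0)=w(0)=0$, which is impossible. This proves (i).

If $\kappa=1$, then (6.7) gives $w(0)=w(1)=0$, so the eigenspace is one-dimensional. By (6.6) the flow is bounded on the generalized eigenspace, so there is no Jordan block. Moreover $p(0)\ne0$, and hence $w_y(0)\ne0$ by (6.5). By (6.4), $w$ is a non-zero multiple of $\sin j\pi y$ with $j\ge1$, and $\lambda^2=-j^2\pi^2-4\theta^2$.

The quantity $X=w_s-w_y+2\theta(p+n)$ satisfies $X_s+X_y=0$. It equals $-w_y$ at $y=0$ and $w_y$ at $y=1$. Therefore $e^{-\lambda}=(-1)^{j+1}$, that is, $\lambda=\pm ik\pi$ with $k>j$ and $k-j$ odd. It follows that $4\theta^2/\pi^2=k^2-j^2$ is an odd integer not less than $3$. This proves (ii).

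Assertion (iii) is proved in Appendix A. ∎

*Proof of Theorem 2.4 (i) and (ii).* By Proposition 6.1, all the profiles $\Phi_t$ are stable. Theorem 2.1 (i) applies. ∎

### 6.3. Subcubic powers

*Proof of Theorem 2.5.* Choose $S_*>1$ with $|g|S_*^\kappa>\theta_\kappa$. By Proposition 6.1 (iii), all profiles with $S>S_*$ are unstable. The set $\mathcal U$ is open by Lemma 3.1.

To see that $\mathcal U$ is non-empty, take a smooth $\xi$ which vanishes for $t\le1$ and satisfies $S(\Phi[\xi(t)])>S_*$ at some $t<T$. This is possible by (6.1). The function $\xi-K*\Sigma(\xi)$ is smooth and vanishes for $t\le1$. By Lemma 3.3 it equals $\xi^0[\chi]$ on $[0,T]$ for some $\chi\in\mathcal X$, and then $\chi\in\mathcal U$.

Fix $\psi_0\in\mathcal U$ and $t_1\in(1,T)$ such that $\Phi:=\Phi_{t_1}$ has $S>S_*$. Let $\eta$ be given by Proposition 5.1. Choose $t_2\in(t_1,T)$ and an open neighbourhood $\mathcal V\subset\mathcal U$ of $\psi_0$ such that, for all data in $\mathcal V$, the limit profiles stay within $\eta/2$ of $\Phi$ on $[t_1,t_2]$.

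For $j\ge2$, let $\mathcal F_j$ be the set of data in $\mathcal V$ with the following properties for every $\epsilon\le1/j$:

- the solution $\Psi$ exists and is bounded by $j$ for $0\le t\le t_2$;
- $\|\Psi(t/\epsilon)-\Phi\|\le\eta$ for $t_1\le t\le t_2$.

By continuous dependence on the data at fixed $\epsilon$, the set $\mathcal F_j$ is closed in $\mathcal V$.

It also has empty interior. The functions $\chi_\epsilon$ from the proof of Theorem 2.1 (ii) tend to zero in $\mathcal X$. If $\phi_0\in\mathcal F_j$, then Proposition 5.1 shows that $\phi_0+\chi_\epsilon\notin\mathcal F_j$ for small $\epsilon$.

Finally, every datum in $\mathcal V$ which satisfies (2.3) belongs to some $\mathcal F_j$. This follows from Lemma 3.4, since $\Psi=0$ for $t\le1-\epsilon$. Hence such data form a meagre subset of $\mathcal V$. As $\mathcal X$ is separable, countably many such neighbourhoods cover $\mathcal U$. ∎

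## 7. The cubic case

For $f(S)=gS$, the layer may lose its exponential damping at the exceptional values of $\theta$. We replace decay by a uniform bound on the propagator, and compensate with a more accurate approximate solution.

**Lemma 7.1.** *Let $f(S)=gS$, and let $t\mapsto\Phi_t$ be a Lipschitz family of profiles on $[0,T]$. The propagator $\mathcal P_\epsilon(s,s')$ of the equation $\partial_s\rho=L_{\Phi_{\epsilon s}}\rho$ is bounded in $L^\infty$, uniformly for small $\epsilon$ and $0\le s'\le s\le T/\epsilon$.*

*Proof.* By Lemma 3.2 it suffices to prove the bound in $L^2$. By compactness, we may restrict $t=\epsilon s$ to a small neighbourhood of a given $t_0$. Write $L_t=L_{\Phi_t}$.

Let $\lambda_1,\dots,\lambda_k$ be the imaginary eigenvalues of $L_{t_0}$, if there are any. They are simple by Proposition 6.1 (ii). For $t$ near $t_0$, the Riesz projections $\Pi_j(t)$ of $L_t$ along small circles around $\lambda_j$ have rank one and are Lipschitz in $t$. The corresponding eigenvalues have non-positive real parts, again by Proposition 6.1.

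Put $\Pi_0:=1-\sum_{j\ge1}\Pi_j$. By (3.6) and continuity, there is $\tau$ such that $\|e^{\tau L_t}\Pi_0(t)\|_{L^2\to L^2}\le1$ for $t$ near $t_0$. The norms
$$|\varphi|_t:=\sum_{j=0}^k\|\Pi_j(t)\varphi\|_{L^2}$$
are uniformly equivalent to the $L^2$ norm, and they satisfy
$$|e^{\tau L_t}\varphi|_t\le|\varphi|_t,\qquad|\varphi|_{t'}\le(1+C|t-t'|)|\varphi|_t.$$
Since $\mathcal P_\epsilon(s+\tau,s)=e^{\tau L_{\epsilon s}}+O(\epsilon)$, each time step of length $\tau$ increases the current norm by a factor at most $1+C\epsilon$. There are $O(1/\epsilon)$ steps, and the bound follows. ∎

*Proof of Theorem 2.4 (iii).* The source $\xi^0$ is smooth and vanishes near $t=0$. The Volterra equation in Lemma 3.1 shows that the same is true of $\xi(t)=\operatorname{in}\Phi_t$, and hence of $\Phi_t$. Taylor's formula for $\psi_0(\cdot+\epsilon)$ gives
$$\xi_\epsilon^0=\xi^0+\epsilon\xi^1+\epsilon^2\xi^2+O(\epsilon^3)\qquad\text{in }C^1([0,T]),$$
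where all the terms are smooth and vanish near $t=0$.

Put $B_t=D_zF(\Phi_t)$ and $Q_t=D\Phi[\xi(t)]$. For $b\in\mathbb C^2$, the function $Q_tb$ satisfies $\sigma_3\partial_y(Q_tb)=B_tQ_tb$ and $\operatorname{in}Q_tb=b$.

We look for an approximate solution $\Psi^{\rm a}=\Phi_t+\epsilon\Phi^1_t+\epsilon^2\Phi_t^2$ of (3.2). Matching powers of $\epsilon$ leads, for $j=1,2$, to
$$\sigma_3\partial_y\Phi^j=B_t\Phi^j+G^j,\qquad\operatorname{in}\Phi^j=\xi^j+K*\operatorname{out}\Phi^j,$$
where
$$G^1=-(\partial_t+im\sigma_2)\Phi,\qquad G^2=-(\partial_t+im\sigma_2)\Phi^1+\tfrac12D_z^2F(\Phi)(\Phi^1,\Phi^1).$$
By Proposition 6.1 the operator $L_t$ is invertible. The first equation is therefore solved by $\Phi^j=Q_t\operatorname{in}\Phi^j-L_t^{-1}G^j$, and the second becomes a linear Volterra equation with smooth kernel for $\operatorname{in}\Phi^j$. We obtain smooth correctors which vanish near $t=0$. The function $\Psi^{\rm a}$ satisfies the differential equation in (3.2) up to $O(\epsilon^3)$, and the boundary condition up to $O(\epsilon^3)$ in $C^1([0,T])$.

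Let $\rho=\Psi-\Psi^{\rm a}$ and $R(t)=\sup_{\epsilon s\le t}\|\rho(s)\|$. For small $\epsilon$ we have $\rho(0)=0$. As long as $R\le\epsilon$,
$$\partial_s\rho+\sigma_3\partial_y\rho=B_t\rho+O(\epsilon R(t)+\epsilon^3),\qquad t=\epsilon s.$$
The inflow $b=\operatorname{in}\rho=K*\operatorname{out}\rho+O(\epsilon^3)$ satisfies
$$|b(t)|\le C\int_0^tR(t')\,dt'+C\epsilon^3,\qquad|\partial_tb(t)|\le CR(t)+C\epsilon^3.$$
Therefore $\tilde\rho:=\rho-Q_tb$ has zero inflow and zero initial value, and it solves $\partial_s\tilde\rho=L_t\tilde\rho+O(\epsilon R(t)+\epsilon^3)$. Duhamel's formula and Lemma 7.1 give
$$\|\tilde\rho(t/\epsilon)\|\le C\int_0^tR(t')\,dt'+C\epsilon^2.$$
Adding $Q_tb$, we see that $R(t)$ obeys the same bound. By Gronwall's inequality, $R\le C\epsilon^2$. For small $\epsilon$ this improves the assumption $R\le\epsilon$, so the solution exists on $[0,T]$ and $\Psi=\Phi_t+O(\epsilon)$. Estimate (3.1) completes the proof. ∎

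## 8. Final remark: what is left open

Theorem 2.1 holds for every $h$ and $N$, but for large solutions of the Soler model we have computed the spectrum only when $h$ is constant on its support. For other $h$, the theorem reduces the question to an eigenvalue problem on $[0,1]$.

We have not treated data which are not well prepared, nor the passage of non-smooth cubic solutions through the exceptional values of $\theta$. Our negative results concern uniform convergence, and we do not know whether convergence in $L^2$ also fails for subcubic powers.

## Appendix A. Unstable eigenvalues below the cubic power

We prove Proposition 6.1 (iii). The mechanism is the accumulation of eigenvalues on the absolute spectrum of a long interval, cf. [17], but the argument below is self-contained.

The substitution $(\theta,w,r)\mapsto(-\theta,-w,-r)$ preserves (6.2) and (6.3), so we may assume $\theta>0$. Put
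$$\lambda=\theta z,\qquad x=\theta(y-\tfrac12),\qquad\ell=\theta/2,\qquad\gamma=\sqrt{1-\kappa}\in(0,1).$$
We look for even solutions of (6.4) and (6.5) on $[-\ell,\ell]$. They have to satisfy
$$p''=z^2p-2zw,\qquad w''=(z^2+4)w-2\gamma^2zp,$$
$$p'+zp=0,\qquad w'+zw-2p=0\qquad\text{at }x=\ell.$$
For $z\ne0$, a non-trivial solution gives an eigenfunction of (6.2) and (6.3) on setting $n=-p'/z$ and $r=(w'-2n)/z$.

For large $|z|$, two independent even solutions of the differential equations are
$$(p,w)=\Big(1,-\frac{\nu_j}{2z}\Big)\cosh\mu_jx,\qquad j=1,2,$$
where
$$\nu_{1,2}=2\pm2\gamma z\sqrt{1+(\gamma z)^{-2}},\qquad\mu_j=z\sqrt{1+\nu_j/z^2}.$$
These functions are holomorphic for large $|z|$, and
$$\nu_{1,2}=2\pm2\gamma z+O(|z|^{-1}),\qquad\mu_{1,2}=z\pm\gamma+O(|z|^{-1}). \tag{A.1}$$
Put $c_j=\cosh\mu_j\ell$ and $Y_j=zc_j+\mu_j\sinh\mu_j\ell$. A non-trivial combination satisfies the boundary conditions if and only if
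$$\Delta_\ell(z):=(\nu_2-\nu_1)Y_1Y_2+4z(Y_1c_2-Y_2c_1)=0.$$

Define
$$A_\pm(z):=(\nu_2-\nu_1)(z+\mu_1)(z\pm\mu_2)+4z(\mu_1\mp\mu_2).$$
By (A.1),
$$A_+=-16\gamma z^3+O(|z|^2),\qquad A_-=8\kappa z^2+O(|z|).$$
Since $0<\kappa<1$, neither function vanishes for large $|z|$.

Fix a large real $\Omega$. By (A.1), the equation $\mu_2(z)=i\Omega$ has a solution $z_0=i\Omega+\gamma+O(\Omega^{-1})$, at which
$$\operatorname{Re}z_0>0,\qquad\operatorname{Re}\mu_1(z_0)>0,\qquad\mu_2'(z_0)\ne0,\qquad A_\pm(z_0)\ne0.$$
Let $z=z_0+\zeta/\ell$. As $\ell\to\infty$, locally uniformly in $\zeta\in\mathbb C$,
$$4e^{(\mu_2-\mu_1)\ell}\Delta_\ell(z)=A_+(z_0)\,e^{2i\Omega\ell}e^{2\mu_2'(z_0)\zeta}+A_-(z_0)+o(1).$$
Every sequence $\ell\to\infty$ has a subsequence along which $e^{2i\Omega\ell}$ converges. The limit function of $\zeta$ is then non-constant and has zeros. By Hurwitz's theorem, $\Delta_\ell$ has a zero at distance $O(1/\ell)$ from $z_0$ along the subsequence. Since the sequence was arbitrary, $\Delta_\ell$ has a zero with positive real part for all large $\ell$. This gives an eigenvalue $\lambda=\theta z$ with $\operatorname{Re}\lambda>0$. ∎
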